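\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\Db}{\overline{\Delta}}
\newcommand{\conv}{\Longrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\begin{center}
{\LARGE\bf A second main theorem and quasi-normality\\[4pt] for differential monomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M[f]=f^{q_0}(f')^{q_1}\cdots(f^{(k)})^{q_k}$ with $k\ge2$ and $q_0,q_k\ge1$. We prove that every transcendental meromorphic function $f$ satisfies
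$$T(r,f)\le C\,\Nb\Big(r,\frac1{M[f]-1}\Big)+S(r,f),$$
where $C$ depends only on $M$, and that the functions with $M[f]\ne1$ in a given domain form a quasi-normal family. This leads to the complete list of differential monomials which can have a finite non-zero Picard value. The main step is a compactness theorem for the quotients $f^{q_0+\dots+q_k}/(M[f]-1)$.
\end{abstract}

\section{Introduction and statement of results}

The following extension of Picard's theorem is due to Hayman \cite{H59} for $n\ge3$, to Mues \cite{Mu} for $n=2$, and to Bergweiler and Eremenko \cite{BE} and Chen and Fang \cite{CF} for $n=1$.

\begin{known}\label{A}
If $f$ is transcendental and meromorphic in $\C$ and $n\ge1$, then $f^nf'$ takes every finite non-zero value infinitely often.
\end{known}

Much work has been devoted to replacing $f^nf'$ by a general differential monomial
\begin{equation}\label{mon}
M[f]=f^{q_0}(f')^{q_1}\cdots(f^{(k)})^{q_k},\qquad q_0,q_k\ge1,\quad q_1,\dots,q_{k-1}\ge0,
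\end{equation}
and to obtaining an inequality
\begin{equation}\label{smt}
T(r,f)\le C\,\Nb\Big(r,\frac1{M[f]-1}\Big)+S(r,f).
\end{equation}
The value $1$ is no restriction here, since $f$ may be multiplied by a constant.

Let us fix some notation before describing this work. We set
$$d:=\sum_j q_j,\qquad w:=\sum_j jq_j,\qquad \alpha:=w/d.$$
The symbols of Nevanlinna theory are those of \cite{H64}. In particular $\Nb$ ignores multiplicities, and $S(r,f)=o(T(r,f))$ outside a set of finite length. Open and closed disks are denoted by $\Delta(a,r)$ and $\Db(a,r)$, the zero set of $G$ by $Z_G$, and locally uniform convergence by $\conv$. A family of meromorphic functions in a domain $D$ is {\it quasi-normal} if each of its sequences has a subsequence converging locally uniformly, in the spherical metric, outside some closed discrete subset of $D$.

\begin{known}\label{B}
Let $f$ be transcendental and meromorphic in $\C$, and let $M$ be as in \eqref{mon}, with $k\ge1$.
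\begin{itemize}
\item[(a)] {\rm\cite{KS}, following \cite{HG,XYZ}.} If $M[f]=f^nf^{(k)}$ with $n\ge2$, then \eqref{smt} holds with $C=6/(2n-3)$.
\item[(b)] {\rm See \cite{SC}.} An inequality \eqref{smt} holds if $q_0\ge3$. It also holds if $q_0=2$ and the counting function of the simple poles of $f$ is $S(r,f)$.
\item[(c)] {\rm\cite{Al}.} If $M[f]=f(f^{(k)})^n$ with $n\ge2$, then $M[f]-1$ has infinitely many zeros.
\item[(d)] {\rm\cite{YH}.} If the deficiency of $f$ at $0$ exceeds $3/(3d+1)$, then $M[f]-1$ has infinitely many zeros.
\end{itemize}
\end{known}

For the monomials $f^l(f^{(k)})^n$ with $l,n\ge2$ see also \cite{JH,CSPK}. All these results need either a repeated factor in $M$ or an assumption on the zeros of $f$. They leave open what happens for an unrestricted $f$ and a product of distinct derivatives such as $ff'f''$. The simplest such product, $ff^{(k)}$, is the subject of a conjecture of C.~C.~Yang and L.~Yang; partial results can be found in \cite{YH,Wa,LLYZ}. Estimates by the reduced counting function for general differential polynomials were asked for in \cite{XYZ}. Our first result shows that for $k\ge 2$ neither kind of assumption is necessary.

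\begin{thm}\label{T1}
Let $M$ be as in \eqref{mon}, with $k\ge2$. There is a constant $C$, depending only on $M$, such that \eqref{smt} holds for every transcendental meromorphic function $f$ in $\C$.
\end{thm}

Together with Theorems \ref{A} and \ref{B}(c), this settles the Picard problem for all monomials, including those without the factor $f$.

\begin{cor}\label{C2}
Let $d\ge1$ and $j_1,\dots,j_d\ge0$. Suppose that the product $f^{(j_1)}\cdots f^{(j_d)}$ is neither a single factor $f^{(j)}$ nor $f^2$. Then it takes every finite non-zero value infinitely often, for every transcendental meromorphic function $f$ in $\C$.
\end{cor}

Both exceptions occur: take $f(z)=e^z+z^j/j!$ and $f(z)=\tanh z$. The value $0$ must be excluded because of $f(z)=e^z$.

Bloch's principle suggests a local counterpart. The normality criteria in \cite{HG,SC} require $q_0\ge2$ and zeros of multiplicity at least $k$. Without a condition on the zeros normality fails, as the functions $nP$ with a non-constant polynomial $P$ of degree less than $k$ show. However, the following holds.

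\begin{thm}\label{T3}
Let $M$ be as in \eqref{mon}, with $k\ge2$. The family of all functions $f$ meromorphic in a domain $D$ such that $M[f](z)\ne1$ for all $z\in D$ is quasi-normal.
\end{thm}

Both theorems will be derived from a statement about
$$\Psi_f:=\frac{f^d}{M[f]-1}.$$
If $f\not\equiv0$ and $M[f]\ne1$, then $\Psi_f$ is holomorphic and vanishes exactly at the zeros and poles of $f$. We call a sequence $\{f_n\}$ {\it admissible in $D$} if $f_n\not\equiv0$ is meromorphic with $M[f_n]\ne1$ in a domain $D_n$, and every compact subset of $D$ lies in $D_n$ for large $n$. Statements about such a sequence refer to large $n$, and we write $\Psi_n$ for $\Psi_{f_n}$.

\begin{thm}\label{T4}
Let $M$ be as in \eqref{mon}, with $k\ge2$. Let $\{f_n\}$ be admissible in $D$, and suppose that $\{\Psi_n\}$ is not locally bounded. Then there are constants $c_n$ and a holomorphic function $G\not\equiv0$ in $D$ such that, along a subsequence,
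$$\Psi_n\conv\infty\quad\text{and}\quad f_n/c_n\conv G\qquad\text{in } D\setminus Z_G.$$
Moreover, either $c_n=1$ and $M[G]\equiv1$, or $c_n\to\infty$ and $G$ is a polynomial of degree less than $k$. In particular, $G$ has at most $k-1$ zeros.
\end{thm}

Theorem \ref{T4} is false for $k=1$, as one sees from $f_n(z)=c_n/(1+e^{nz})$ in the unit disk with rapidly growing $c_n$. Thus our method does not give \eqref{smt} for $k=1$. The constant in Theorem \ref{T1} comes from compactness arguments and is not explicit.

Several of our tools have precedents. Identity \eqref{id} below is of the kind used by Milloux and Hayman \cite[Chapter 3]{H64}, and the rescalings are those of Zalcman and Pang \cite{Za,PZ}. Rescaling a holomorphic quotient of derivatives in place of $f$ is a device of \cite{BL,GN}. Limits of normalized logarithms are used as in the potential-theoretic method of Eremenko and Sodin \cite{ES}. Lemma \ref{cover} is an elementary form of the thick--thin decomposition, which Yamanoi \cite{Ya} has applied in value distribution.

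\section{Some lemmas}

From now on $M$ is as in \eqref{mon}, with $k\ge2$. We have
\begin{equation}\label{id}
\frac1{\Psi_f}=\frac{M[f]}{f^d}-\frac1{f^d}.
\end{equation}
The {\it rescaling of $f$ at $(a,r)$} is the function $g(\zeta)=r^{-\alpha}f(a+r\zeta)$. It satisfies
\begin{equation}\label{scale}
M[g](\zeta)=M[f](a+r\zeta),\qquad \Psi_g(\zeta)=r^{-w}\Psi_f(a+r\zeta).
\end{equation}
Rotations of the variable are also permitted, if $f$ is multiplied by a suitable unimodular constant. Note that $M[G]\equiv0$ holds exactly when $G$ is a polynomial of degree less than $k$.

The assumption $k\ge2$ enters through the following theorem of Frank \cite{Fr} ($k\ge3$) and Langley \cite{La} ($k=2$).

\begin{lem}\label{FL}
If $G$ is meromorphic in $\C$ and neither $G$ nor $G^{(k)}$ has a zero, where $k\ge2$, then $G(\zeta)=e^{a\zeta+b}$ or $G(\zeta)=(a\zeta+b)^{-m}$, with $a\ne0$ and a positive integer $m$.
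\end{lem}

We also quote a special case of the Zalcman--Pang lemma \cite{Za,PZ}.

\begin{lem}\label{ZP}
Let $\{f_n\}$ be a sequence of zero-free meromorphic functions which is not normal at $z_0$. Then, along a subsequence, there are $z_n\to z_0$ and $\rho_n\to0^+$ such that $\rho_n^{-\alpha}f_n(z_n+\rho_n\zeta)$ converges locally uniformly in $\C$, in the spherical metric, to a non-constant meromorphic function.
\end{lem}

The next lemma controls $f$ on disks where $\Psi_f$ is not too small.

\begin{lem}\label{apriori}
There is a constant $K=K(M)$ with the following property. If $f$ is holomorphic and zero-free in $\Delta(a,r)$ and $|M[f]-1|\le\frac12+r^{-w}|f|^d$ there, then
$$|f'(a)/f(a)|\le K/r\qquad\text{and}\qquad |f(a)|\ge(r/K)^\alpha.$$
In particular, this applies if $f$ is meromorphic in $\Delta(a,r)$ and satisfies $|\Psi_f|\ge r^w$ throughout this disk, or $|M[f]-1|\le\frac12$ throughout this disk.
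\end{lem}

\begin{proof}
By \eqref{scale} we may take $a=0$ and $r=1$. Put $\kappa_f=|f'/f|+|f|^{-1/\alpha}$, and suppose that $\kappa_{f_n}(0)\to\infty$ for a sequence of such functions. Let $z_n$ maximize $(\frac12-|z|)\kappa_{f_n}(z)$ on $\Db(0,\frac12)$. Let $g_n$ be the rescaling of $f_n$ at $(z_n,\rho_n)$, where $\rho_n=1/\kappa_{f_n}(z_n)$. Then $\rho_n=o(\frac12-|z_n|)$, $\kappa_{g_n}(0)=1$, and $\kappa_{g_n}\le1+o(1)$ on compact subsets of $\C$.

By the theorems of Montel and Liouville, a subsequence satisfies
$$g_n(\zeta)/g_n(0)\conv e^{c\zeta},\qquad g_n(0)^{-d}\to\eps,\qquad |c|+|\eps|^{1/w}=1.$$
Divide the inequality $|M[g_n]-1|\le\frac12+\rho_n^w|g_n|^d$ by $|g_n(0)|^d$. In the limit we obtain $|c^we^{dc\zeta}-\eps|\le|\eps|/2$ in $\C$. This forces $c=0$ and then $\eps=0$, a contradiction.
\end{proof}

We fix a number $\eta$ with $0<\eta<\min\{1,\alpha\}$.

\begin{definition}
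A function $f$ is {\bf flat} on $\Delta(a,R)$ if it is holomorphic and zero-free there and
$$(R-|z-a|)\,|f'(z)/f(z)|\le\eta\qquad\text{for all } z\in\Delta(a,R).$$
A point of $\Delta(a,R)$ at which equality holds is a {\bf contact point}.
\end{definition}

Flatness passes to smaller concentric disks. Suppose that $f$ is flat on $\Delta(a,R)$ and meromorphic near $\Db(a,R)$. Since $\eta<1$, it has no zero or pole on the boundary. Hence it either has a contact point or is flat on a larger concentric disk.

If $f$ is flat on $\Delta(0,1)$, then
\begin{equation}\label{flat}
|f(z)|\ge|f(0)|(1-|z|)^\eta,\qquad
\frac1{|\Psi_f(z)|}\le\frac{C_0+|f(0)|^{-d}}{(1-|z|)^w},
\end{equation}
where $C_0=C_0(M)$. The first estimate follows by integration. For the second, Cauchy's estimates for $f'/f$ give $f^{(j)}/f=O((1-|z|)^{-j})$, and one uses \eqref{id} and $d\eta<w$.

The following lemma is the core of the argument.

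\begin{lem}\label{contact}
Let $f_n$ be flat on $\Delta(0,1)$ with a contact point $b_n$, and let $\inf_n|f_n(0)|>0$. Assume one of the following conditions.
\begin{itemize}
\item[(a)] For each $n$, either $M[f_n]\equiv0$ or $M[f_n]\equiv1$.
\item[(b)] Each $f_n$ is meromorphic in $\Delta(0,2)$, and in this disk $M[f_n]\ne1$ and $\log|\Psi_n|\le C\log|\Psi_n(0)|$, with $C\ge1$ independent of $n$.
\end{itemize}
Then $\limsup|b_n|<1$.
\end{lem}

\begin{proof}
Otherwise we may assume that $\frac12<b_n<1$ and $\rho_n:=1-b_n\to0$. Put
$$G_n(\zeta):=\frac{f_n(b_n+\rho_n\zeta)}{f_n(b_n)},\qquad \eps_n:=\frac{\rho_n^w}{f_n(b_n)^d}.$$
Then $M[G_n](\zeta)=\eps_nM[f_n](b_n+\rho_n\zeta)$, and $\eps_n\to0$ by \eqref{flat}. By flatness, a subsequence of $\{G_n\}$ converges in $U=\{\operatorname{Re}\zeta<1\}$ to a zero-free holomorphic function $G$ with
\begin{equation}\label{half}
|G'(0)|=\eta,\qquad |G'(\zeta)/G(\zeta)|\le\frac{\eta}{1-\operatorname{Re}\zeta}.
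\end{equation}
Thus $G$ is non-constant, and $\limsup|\zeta G'(\zeta)/G(\zeta)|\le\eta<1$ as $\zeta\to-\infty$ on the real axis. So $G$ is neither a polynomial nor one of the functions in Lemma \ref{FL}. In particular $M[G]\not\equiv0$, which already contradicts (a).

Assume (b). We shall show that $G$ extends to a function satisfying the hypotheses of Lemma \ref{FL}. Since $M[G_n]\ne\eps_n$, Hurwitz's theorem shows that $M[G]$ has no zeros in $U$. Hence
\begin{equation}\label{Phi}
\Phi_n(\zeta):=\rho_n^{-w}\Psi_n(b_n+\rho_n\zeta)=\frac{G_n^d}{M[G_n]-\eps_n}(\zeta)\conv\frac{G^d}{M[G]}(\zeta)\qquad\text{in } U.
\end{equation}

We first prove that $\{\Phi_n\}$ is locally bounded in the whole plane. By \eqref{flat} there is a $c\in(0,1)$ such that
$$v_n:=\log|\Psi_n|+\log\frac1{c\rho_n^w}$$
is harmonic and non-negative on $\Db(0,b_n)$. In $\Delta(0,2)$ it is subharmonic, and $v_n\le Cv_n(0)$ there because the added constant is positive. For $b_n<|z|<2$ let $z^*=b_n^2/\bar z$. The maximum principle in this ring gives
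$$v_n(z)\le v_n(z^*)+Cv_n(0)\frac{\log(|z|/b_n)}{\log(2/b_n)},$$
while Harnack's inequality gives $v_n(z^*)\ge\frac{|z|-b_n}{|z|+b_n}v_n(0)$. Therefore
\begin{equation}\label{refl}
v_n(z)\le(1+8C)\,v_n(z^*)\qquad(b_n<|z|<2).
\end{equation}
Fix $L>0$. The set $\Db(0,b_n)\cap\Db(b_n,L\rho_n)$ corresponds to a subset of the compact half-disk $\{|\zeta|\le L,\ \operatorname{Re}\zeta\le0\}\subset U$. So by \eqref{Phi} the $v_n$ are uniformly bounded on it. Since $|z^*-b_n|\le|z-b_n|$, it follows from \eqref{refl} that they are uniformly bounded above on all of $\Db(b_n,L\rho_n)$. This is the desired local boundedness. By Vitali's theorem $\Phi_n\conv\Phi$ in $\C$, with $\Phi\not\equiv0$ entire.

Now $\Phi_n=\Psi_{g_n}$, where $g_n$ is the rescaling of $f_n$ at $(b_n,\rho_n)$, a constant multiple of $G_n$. By Lemma \ref{apriori}, $\{G_n'/G_n\}$ is locally bounded in the domain $\C\setminus Z_\Phi$. So $G$ extends to a zero-free holomorphic function there, and $G_n\conv G$ there. The holomorphic functions
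$$h_n:=\frac1{M[G_n]-\eps_n}=\frac{\Phi_n}{G_n^d}$$
converge in $\C\setminus Z_\Phi$. By the maximum principle they converge in $\C$, to an entire function $h$. At a zero of $G_n$ we would have $h_n=-1/\eps_n$. Hence, for large $n$, the $G_n$ have no zeros in a given compact set, and $\{1/G_n\}$ too converges in $\C$ to an entire function. Thus $G$ is meromorphic and zero-free in $\C$. Since $M[G]=1/h$ has no zeros, neither has $G^{(k)}$. Lemma \ref{FL} now contradicts \eqref{half}.
\end{proof}

Part (a) yields a constant $\theta=\theta(M)\in(0,1)$ with the following property:
\begin{equation}\label{theta}
\begin{gathered}
\text{if $G$ is flat on $\Delta(a,R)$ and $M[G]\equiv0$ or $M[G]\equiv1$,}\\
\text{then every contact point $b$ satisfies $|b-a|<\theta R$.}
\end{gathered}
\end{equation}
To see this, rescale to the unit disk. If $M[G]\equiv0$ we may normalize $G(0)=1$, and if $M[G]\equiv1$ then $|G(0)|\ge K^{-\alpha}$ by Lemma \ref{apriori}.

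Our last lemma serves to add up local estimates.

\begin{lem}\label{cover}
Let $Z\subset\C$ be non-empty, closed and discrete. Let $\delta(z)=\dist(z,Z)$, and let $n(R)$ be the number of points of $Z$ in $\Delta(0,R)$. For $0<t<R$ the set $\Db(0,t)\setminus Z$ can be covered by at most $C\big(n(R)+\frac R{R-t}\big)$ sets of the following two types, where $C$ is an absolute constant:
\begin{itemize}
\item[(i)] disks $\Delta(z,\delta(z)/2)$ with $z\notin Z$;
\item[(ii)] rings $\{z\ne a:4r\le|z-a|\le s/4\}$, where $a\in Z$, $0\le r<s<\infty$, and $\{r<|z-a|<s\}$ does not meet $Z$.
\end{itemize}
\end{lem}

\begin{proof}
Consider first the points with $\delta(z)\ge(R-|z|)/100$. Those with $h\le R-|z|<2h$ are covered by $O(R/h)$ disks of type (i), centred at a maximal $h/200$-separated subset. Summing over $h=2^i(R-t)\le R$, $i\ge0$, gives $O(R/(R-t))$ disks.

For the other points let $Y=Z\cap\Delta(0,R)$. Put $Y_j=Y$ for all sufficiently negative integers $j$, and then let $Y_j$ be a maximal subset of $Y_{j-1}$ with mutual distances at least $2^j$. Every point of $Y$ has distance less than $2^{j+1}$ from $Y_j$. By a {\it pair} we mean $(a,j)$ with $a\in Y_j$ and $\Delta(a,2^{j+7})\subset\Delta(0,R)$.

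If $0<\delta(z)<(R-|z|)/100$, choose $j$ with $2^{j+3}\le\delta(z)<2^{j+4}$. There is an $a\in Y_j$ with $2^{j+3}\le|z-a|<2^{j+5}$. Then $(a,j)$ is a pair, and we assign $z$ to it. The points assigned to one pair are covered by $O(1)$ disks of type (i).

Call $(a,j)$ {\it crowded} if there is another point $a'\in Y_j$ with $|a-a'|<2^{j+8}$. Then one of $a,a'$ is missing from $Y_{j+8}$, and we charge the pair to that point. A point lies in $Y_j\setminus Y_{j+8}$ for at most eight values of $j$. For each of them it is charged $O(1)$ times, because $Y_j$ is separated. So there are $O(n(R))$ crowded pairs.

If $(a,j)$ is not crowded, then $Z$ does not meet $\{2^{j+1}\le|z-a|<2^{j+7}\}$. Hence a single ring of type (ii) covers the points assigned to a run of uncrowded pairs with the same $a$ and consecutive $j$. For fixed $a$, the $j$ for which $(a,j)$ is a pair form an interval. So the number of maximal runs is at most $n(R)$ plus the number of crowded pairs.
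\end{proof}

\section{Proof of Theorem \ref{T4}}

We first prove the theorem under a growth restriction, and then show that this restriction is automatic.

\head{Claim 1.} {\it Let $\{f_n\}$ be admissible in $D$. Suppose that there are $T_n\to\infty$ and $z_n\to z_0\in D$ such that the functions $u_n:=T_n^{-1}\log|\Psi_n|$ are locally uniformly bounded above and $u_n(z_n)\ge1$. Then the conclusion of Theorem \ref{T4} holds. In addition, along the subsequence, $u_n\conv u$ in $D\setminus Z_G$, where $u$ is positive and harmonic in $D$.}

\head{Proof of Claim 1.} We pass to subsequences without further comment.

\head{Case 1:} The $\Psi_n$ have no zeros in a fixed neighbourhood of $z_0$.

We may assume that the zero sets of the $\Psi_n$ converge to a relatively closed set $X\subset D$. This means that each point of $X$ is a limit of zeros of $\Psi_n$, and that each compact subset of $D\setminus X$ is free of zeros for large $n$. On the component of $D\setminus X$ containing $z_0$ we may assume that $u_n\conv u$, where $u$ is harmonic and $u(z_0)\ge1$. Let $\Omega$ be the component of $\{u>0\}$ containing $z_0$.

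In $\Omega$ we have $\Psi_n\conv\infty$. By Lemma \ref{apriori}, $\{f_n'/f_n\}$ and $\{1/f_n\}$ are locally bounded there. So $f_n/c_n\conv G$ in $\Omega$, with $G$ zero-free, where either $c_n=1$ or $c_n=f_n(z_0)\to\infty$. Since
$$M[f_n/c_n]-c_n^{-d}=(f_n/c_n)^d/\Psi_n\conv0,$$
we have $M[G]\equiv1$ in the first case and $M[G]\equiv0$ in the second.

We now study $G$ near $D\cap\partial\Omega$, if this set is non-empty. In this section $\delta(z):=\dist(z,\partial\Omega)$.

\head{Claim 1.1.} {\it If $a\in\Omega$ and $\Db(a,3\delta(a))\subset D$, then}
$$\max_{|z-a|\le\theta\delta(a)}|G'(z)/G(z)|\ge\eta/\delta(a).$$

\head{Proof of Claim 1.1.} Write $\delta=\delta(a)$ and suppose that the inequality fails. Then $f_n$ is flat on $\Delta(a,\theta\delta)$ for large $n$. Let $R_n$ be the largest $R\le2\delta$ such that $f_n$ is flat on $\Delta(a,R)$.

If infinitely many $f_n$ are flat on $\Delta(a,R)$, where $R\le2\delta$, then this disk does not meet $X$. Moreover $u\ge0$ on it, by \eqref{flat} and the lower bound for $|f_n(a)|$. As $u(a)>0$, the minimum principle shows that the disk lies in $\Omega$. Consequently $\limsup R_n\le\delta$.

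In particular, $f_n$ has a contact point $b_n$ in $\Delta(a,R_n)$ for large $n$. Let $R_n\to R\in[\theta\delta,\delta]$ and $b_n\to b$. The rescalings of $f_n$ at $(a,R_n)$ satisfy the assumptions of Lemma \ref{contact}(b), because $u(a)>0$ and the $u_n$ are bounded above on $\Db(a,3\delta)$. Hence $|b-a|<R$. So $G$ is flat on $\Delta(a,R)$ with contact point $b$. Now \eqref{theta} gives $|b-a|<\theta\delta$, whereas $|G'(b)/G(b)|\ge\eta/\delta$. This contradicts our assumption. \hfill$\square$

\head{Claim 1.2.} {\it If $b\in D\cap\partial\Omega$, then $G(z)\to0$ as $z\to b$ in $\Omega$.}

\head{Proof of Claim 1.2.} By Claim 1.1, $G'/G$ is unbounded near $b$. This suffices if $G$ is a polynomial. So let $M[G]\equiv1$. Choose $r_0$ with $\Db(b,4r_0)\subset D$; then Claim 1.1 applies to all points of $\Omega\cap\Delta(b,r_0)$.

Fix $\gamma>0$. We assert that there is an $L\ge1$ with the following property. Whenever $a\in\Omega\cap\Delta(b,r_0/2)$, $|G(a)|\ge\gamma$ and $\delta(a)\le1/L$, there is an $a'\in\Omega$ with
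\begin{equation}\label{step}
|a'-a|\le L\delta(a),\qquad \delta(a')\ge2\delta(a),\qquad |G(a')|\ge2|G(a)|.
\end{equation}
Otherwise let $a_j$ be a counterexample for $L=j$, and put
$$\delta_j=\delta(a_j),\qquad \Omega_j=(\Omega-a_j)/\delta_j,\qquad P_j(\zeta)=G(a_j+\delta_j\zeta)/G(a_j).$$
We may assume that $\dist(\cdot,\C\setminus\Omega_j)\conv\dist(\cdot,Y)$, where $Y$ is a closed set at distance $1$ from the origin. Let $\Omega'$ be the component of $\C\setminus Y$ containing $0$. By Lemma \ref{apriori} we may assume that $P_j\conv P$ in $\Omega'$, with $P$ zero-free there. Since $M[P_j]=\delta_j^wG(a_j)^{-d}\to0$, the function $P$ is a polynomial, and $P(0)=1$.

The inequality of Claim 1.1 passes to the limit at every point of $\Omega'$. It shows that $P$ vanishes on $\partial\Omega'$. Thus $\partial\Omega'$ is finite and non-empty, $Y=\partial\Omega'$, and $P$ is non-constant. Choose $\zeta$ with $|P(\zeta)|>2$ and $\dist(\zeta,Y)>2$. For large $j$ the point $a'=a_j+\delta_j\zeta$ satisfies \eqref{step}. This contradiction proves the assertion.

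Let $\delta_0=\min\{1,r_0/10\}/L$. Start from any $a\in\Omega\cap\Delta(b,r_0/4)$ with $|G(a)|\ge\gamma$, and repeat the step \eqref{step} as long as $\delta\le\delta_0$. The total displacement is at most $2L\delta_0<r_0/4$, so all steps are allowed. After some number $m\ge0$ of steps we reach the compact set
$$\{z\in\Omega:|z-b|\le r_0/2,\ \delta(z)\ge\delta_0\},$$
on which $|G|\le A$, say. Hence $2^m\gamma\le A$. Each step multiplies $\delta$ by at most $L+1$, so $\delta(a)\ge(L+1)^{-m}\delta_0$. This bounds $\delta(a)$ from below, independently of $a$. Therefore the points with $|G|\ge\gamma$ do not accumulate at $b$. \hfill$\square$

\medskip
Set $G=0$ on $D\setminus\Omega$. By Claim 1.2, $G$ is continuous in $D$. Rad\'o's theorem \cite[Chapter 12]{Ru} says that a continuous function which is holomorphic outside its zero set is holomorphic. So $G$ is holomorphic in $D$, and $\Omega=D\setminus Z_G$. If $M[G]\equiv1$, then $Z_G$ is empty. Otherwise $G$ is a polynomial of degree less than $k$. Finally, $u$ is bounded near $Z_G$, so it extends to a positive harmonic function in $D$. This settles Case 1.

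\head{Case 2:} The general case.

Choose $r_0\le1$ with $\Db(z_0,4r_0)\subset D$. Call $r\in(0,r_0]$ {\it $n$-free} if there is an $a\in\Db(z_n,2r)$ such that $u_n(a)\ge1$ and $\Psi_n$ has no zeros in $\Delta(a,r)$. All sufficiently small $r$ are $n$-free. Let $r_n$ be an $n$-free radius exceeding half the supremum of all of them, and let $a_n$ be a corresponding point. If $r_n\not\to0$, then Case 1 applies with $a_n$ in place of $z_n$.

Suppose that $r_n\to0$. Case 1 applies in $\C$ to the rescalings $g_n$ of $f_n$ at $(z_n,r_n)$, with the numbers $T_n+w\log(1/r_n)$ and the points $(a_n-z_n)/r_n$. Hence $\Psi_{g_n}\conv\infty$ outside a finite set, which lies in $\Delta(0,L)$ for some $L>2$. Let $a$ be a maximum point of $|\Psi_n|$ on $|z-z_n|=2Lr_n$. Then $u_n(a)\ge u_n(z_n)\ge1$, and $\Psi_n$ has no zeros in $\Delta(a,Lr_n)$ for large $n$. So $Lr_n$ is $n$-free, contrary to the choice of $r_n$. Claim 1 is proved. \hfill$\blacksquare$

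\head{Claim 2.} {\it There is a $C=C(M)$ such that every meromorphic $f\not\equiv0$ in $\Delta(0,1)$ with $M[f]\ne1$ satisfies}
$$\sup_{\Delta(0,1/2)}\log|\Psi_f|\le C\Big(1+\sup_{\Delta(0,1/4)}\log^+|\Psi_f|\Big).$$

\head{Proof of Claim 2.} Suppose that $f_n$ violates this for $C=n$. Let $z_n$ maximize $(\frac34-|z|)^2\log|\Psi_n(z)|$ in $\Delta(0,\frac34)$. After a rotation we have $z_n\ge0$. Put $s_n=\frac34-z_n$ and $T_n=\log|\Psi_n(z_n)|$. Then
\begin{equation}\label{sel}
T_n\ge s_n^2T_n\ge\frac1{16}\sup_{\Delta(0,1/2)}\log|\Psi_n|\to\infty.
\end{equation}
In particular $\log(1/s_n)=o(T_n)$.

Let $g_n$ be the rescaling of $f_n$ at $(z_n,s_n)$. We may assume that $s_n\to s\ge0$. The disks $\{|z_n+s_n\zeta|<\frac34\}$ tend to a domain $D'$, which is a disk if $s>0$ and the half-plane $\{\operatorname{Re}\zeta<1\}$ if $s=0$. By the choice of $z_n$,
$$T_n^{-1}\log|\Psi_{g_n}(\zeta)|\le\dist(\zeta,\partial D')^{-2}+o(1)$$
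on compact subsets of $D'$, and the left side is at least $1$ at $\zeta=0$. By Claim 1 it converges, outside a finite set, to a positive harmonic function $u$ in $D'$.

If $s=0$, then $u(-x)\le(1+x)^{-2}$ for $x>0$. This contradicts Harnack's inequality $u(-x)\ge u(0)/(1+x)$. If $s>0$, the positivity of $u$ gives $\sup_{\Delta(0,1/4)}\log|\Psi_n|\ge cT_n$ with some $c>0$. By \eqref{sel} this contradicts the choice of $f_n$. \hfill$\blacksquare$

\medskip
Now let $\{f_n\}$ be as in Theorem \ref{T4}. Fix a closed disk $B\subset D$ and put $T_n=\max_B\log^+|\Psi_n|$. Applying Claim 2 along chains of small disks, we find that $\log|\Psi_n|\le C_E(1+T_n)$ on every compact set $E\subset D$. Since $\{\Psi_n\}$ is not locally bounded, $T_n\to\infty$ along a subsequence. So Claim 1 applies, and Theorem \ref{T4} follows.

\section{Proof of Theorem \ref{T3}}

Let $\{f_n\}$ be a sequence in the family; we may assume that $f_n\not\equiv0$. If $\{\Psi_n\}$ is not locally bounded, then by Theorem \ref{T4} a subsequence tends to $G$ or to $\infty$ outside a finite set. So let $\{\Psi_n\}$ be locally bounded.

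We show that the holomorphic functions $H_n=1/(M[f_n]-1)$ are locally bounded as well. Let $\Db(z_0,R)\subset D$, let $a$ maximize $(R-|z-z_0|)^w|H_n(z)|$ on this disk, and put $s=R-|a-z_0|$. Then $|H_n|\le2^w|H_n(a)|$ on $\Delta(a,s/2)$. By Cauchy's estimate, $|H_n|\ge|H_n(a)|/2$ on $\Delta(a,cs)$, where $c=2^{-w-3}$. If $|H_n(a)|\ge4$, Lemma \ref{apriori} applies on the latter disk and gives
$$|\Psi_n(a)|=|f_n(a)|^d|H_n(a)|\ge(c/K)^ws^w|H_n(a)|.$$
If $|H_n(a)|<4$, then $s^w|H_n(a)|\le4R^w$. In both cases the maximum $s^w|H_n(a)|$ is bounded independently of $n$. So we may assume that $H_n\conv H$, with $H$ holomorphic in $D$.

\head{Case 1:} $H\not\equiv0$.

Then the functions $f_n^d=\Psi_n/H_n$ are locally bounded in $D\setminus Z_H$. By Montel's theorem a subsequence of $\{f_n\}$ converges there.

\head{Case 2:} $H\equiv0$.

Then $M[f_n]\conv\infty$, so on every compact set the $f_n$ are eventually zero-free. If $\{f_n\}$ were not normal at some point, Lemma \ref{ZP} would give rescalings $g_n$ tending to a non-constant meromorphic function $g$. By \eqref{scale}, $M[g_n]\conv\infty$. This is impossible at a point where $g$ is finite. So $\{f_n\}$ is normal in $D$, and Theorem \ref{T3} is proved.

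\section{Proof of Theorem \ref{T1} and Corollary \ref{C2}}

We begin with a supplement to Theorem \ref{T4}. Zeros are counted with multiplicity.

\head{Claim 3.} {\it Along the subsequence in Theorem \ref{T4}, the number of zeros of $\Psi_n$ in any compact subset of $D$ is bounded.}

\head{Proof of Claim 3.} It suffices to consider a small closed disk about a zero $b$ of $G$, containing no other zero of $G$. We use induction on the multiplicity $\nu$ of $b$, for all sequences and domains at once. Let $X_n$ be the zero set of $\Psi_n$ in this disk. It shrinks to $b$, and by the argument principle $f_n$ has exactly $\nu$ more zeros than poles in $X_n$.

Suppose that the number of zeros of $\Psi_n$ in the disk tends to $\infty$ along a subsequence. Pick $a_n\in X_n$, and let $t_n$ be the least $t>0$ such that
$$X_n\subset\Db(a_n,t)\qquad\text{and}\qquad\max_{|z-a_n|=t}|\Psi_n(z)|\ge t^w.$$
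Each fixed small $t$ satisfies both conditions for large $n$. For fixed large $n$, one of them fails when $t$ is small enough; indeed, if $X_n=\{a_n\}$, then $a_n$ is a zero of order greater than $w$. So $t_n$ exists, and $t_n\to0$.

Let $g_n$ be the rescaling of $f_n$ at $(a_n,t_n)$. Then $\max_{|\zeta|=1}|\Psi_{g_n}|\ge1$, and the number of zeros of $\Psi_{g_n}$ in $\Db(0,1)$ tends to $\infty$. By Hurwitz's theorem $\{\Psi_{g_n}\}$ cannot be locally bounded in $\C$. So Theorem \ref{T4} applies to $\{g_n\}$. Let $P$ be the limit function; by the argument principle it has $\nu$ zeros altogether.

Since $\max_{|\zeta|=1}|\Psi_{g_n}|\to\infty$, the minimality of $t_n$ implies that $X_n$ meets the circle $|z-a_n|=t_n$. Hence $P$ vanishes both at $0$ and at a point of the unit circle. This is impossible for $\nu=1$. For $\nu>1$, every zero of $P$ has multiplicity less than $\nu$. The induction hypothesis then bounds the number of zeros of $\Psi_{g_n}$ in $\Db(0,1)$, a contradiction. \hfill$\blacksquare$

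\medskip
Now let $f$ be transcendental and meromorphic in $\C$. By the lemma on the logarithmic derivative, $m(r,M[f]/f^d)=S(r,f)$. The function $M[f]$ is transcendental. Otherwise $f$ would have finitely many zeros, and $f^{-d}=(M[f]/f^d)/M[f]$ would give $T(r,f)=S(r,f)$.

So $\Psi:=\Psi_f$ is meromorphic, and its poles are the $1$-points of $M[f]$. By \eqref{id} we have $d\,m(r,1/f)\le m(r,1/\Psi)+S(r,f)$. Also $d\,N(r,1/f)\le N(r,1/\Psi)$. Hence
\begin{equation}\label{red}
d\,T(r,f)\le T(r,\Psi)+S(r,f).
\end{equation}

Let $Z$ consist of the $1$-points of $M[f]$ and one further point at which $\Psi\ne0,\infty$. Put
$$\delta(z):=\dist(z,Z),\qquad\varphi:=-w\log\delta,\qquad V:=\max\{\log|\Psi|+\varphi,\,0\}.$$
In $\C\setminus Z$ the function $\varphi$ is locally a maximum of finitely many harmonic functions. So $\varphi$ and $V$ are subharmonic there. Let $\mu$ be the Riesz measure of $V$ on $\C\setminus Z$, that is, $\frac1{2\pi}$ times its Laplacian. By \eqref{scale}, $V$ and $\mu$ are preserved if $f$ and $Z$ are rescaled together.

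We shall use three standard consequences of Jensen's formula for a subharmonic function $v$.
\begin{itemize}
\item[(J1)] If $|v|\le A$ in a disk, the Riesz mass of a smaller concentric disk is bounded in terms of $A$ and the ratio of the radii.
\item[(J2)] If $|v|\le A$ in $\{r<|z|<s\}$, the Riesz mass of $\{2r\le|z|\le s/2\}$ is at most $4A/\log2$.
\item[(J3)] The Riesz mass of a disk or ring depends only on the values of $v$ near its boundary.
\end{itemize}

\head{Claim 4.} {\it The $\mu$-measure of a disk of type {\rm(i)} in Lemma \ref{cover} is bounded by a constant depending only on $M$.}

\head{Proof of Claim 4.} Otherwise, after rescaling, there are functions $f_n$ and sets $Z_n$ with $\delta_n(0)=1$ and $\mu_n(\Delta(0,\frac12))\to\infty$. The sequence $\{f_n\}$ is admissible in $\Delta(0,1)$, and the $\varphi_n$ are locally uniformly bounded there. If $\{\Psi_n\}$ is locally bounded, then so is $\{V_n\}$, which contradicts (J1).

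If not, apply Theorem \ref{T4}, and choose $t\in(\frac12,1)$ such that $G\ne0$ on $|z|=t$. Near this circle $V_n=\log|\Psi_n|+\varphi_n$ for large $n$. By (J3), $\mu_n(\Delta(0,t))$ is the number of zeros of $\Psi_n$ in $\Delta(0,t)$ plus the Riesz mass of $\varphi_n$ there. Both terms are bounded, by Claim 3 and (J1). This is again a contradiction. \hfill$\blacksquare$

\head{Claim 5.} {\it The same is true for rings of type {\rm(ii)}.}

\head{Proof of Claim 5.} We may assume that $a=0$ and, by monotone convergence, that $r>0$. In this proof ``bounded'' refers to constants depending only on $M$.

For $2r<|z|<s/2$ we have $|z|/2\le\delta(z)\le|z|$. This has two consequences. First, by Claim 4, any subring of $\{4r\le|z|\le s/4\}$ whose radii have ratio at most $4$ has bounded measure. We call such rings {\it short}. Second, (J2) applied to $\varphi+w\log|z|$ shows that the Riesz mass of $\varphi$ on $\{4r\le|z|\le s/4\}$ is bounded.

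Put
$$\lambda(t):=\max_{|z|=t}\log|\Psi(z)/z^w|,\qquad \sigma:=1/(100k).$$
Call a radius $t$ {\it good} if $\Psi$ is holomorphic and $|\Psi(z)|>|z|^w$ in the collar $\big||z|-t\big|<\sigma t$. For good $t$ let
$$W(t):=\frac1{2\pi i}\int_{|z|=t}\frac{f'(z)}{f(z)}\,dz.$$
Lemma \ref{apriori}, applied on disks of radius $\sigma t$, gives $|W(t)|\le K/\sigma$.

\head{Claim 5.1.} {\it There is an $A=A(M)>0$ such that, if $4r\le t\le s/4$ and $\lambda(t)>A$, then
\begin{itemize}
\item[(a)] the interval $[t,\frac65t]$ contains a good radius;
\item[(b)] for good radii $t_1<t_2$ in $[t,2t]$, the number of zeros of $\Psi$ in $t_1<|z|<t_2$ is at most $A\,(W(t_2)-W(t_1))$.
\end{itemize}}

\head{Proof of Claim 5.1.} Take counterexamples $f_n$ for $A=n$, rescaled so that $t=1$. Theorem \ref{T4} applies to them in $\{\frac14<|z|<4\}$. Since $G$ has fewer than $k$ zeros, some radius in $[1,\frac65]$ has a closed collar disjoint from $Z_G$. So (a) holds for large $n$.

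As to (b), we may assume that the radii $t_1,t_2$, which depend on $n$, converge. Within their collars we can replace them by fixed radii whose circles avoid $Z_G$, without changing either side of the inequality. For large $n$, the difference $W(t_2)-W(t_1)$ is then the number of zeros of $G$ between the circles. If it is $0$, then $\Psi_n$ has no zeros between them. If it is positive, (b) holds for large $n$ by Claim 3. This contradicts the choice of $f_n$. \hfill$\square$

\medskip
By the three circles theorem, $\lambda$ is a convex function of $\log t$. So $[4r,s/4]$ splits into at most one interval on which $\lambda\le A$ and at most two on which $\lambda>A$. On the ring belonging to the first interval we have $0\le V\le A+w\log2$. By (J2) and the bound for short rings, its measure is bounded.

Let $J$ be one of the other intervals, and assume that its ring is not short. By (a) there are good radii $t_1<\dots<t_p$ in $J$ with $\frac65\le t_{i+1}/t_i\le\frac{36}{25}$, such that only a short ring is left at each end. Adding the estimates (b), we see that $\Psi$ has at most
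$$A\,(W(t_p)-W(t_1))\le2AK/\sigma$$
zeros in $t_1<|z|<t_p$. Near both boundary circles $V=\log|\Psi|+\varphi$. By (J3), the $\mu$-measure of this ring is the number of these zeros plus the Riesz mass of $\varphi$. It is therefore bounded. \hfill$\blacksquare$

\medskip
We can now finish the proof of Theorem \ref{T1}. Near a point $a\in Z$ we have $V=\log|\Psi|-w\log|z-a|$. Moreover $\log^+|\Psi|\le V+O(\log r)$ on $|z|=r$, because $\delta(z)\le|z|+O(1)$. Jensen's formula for $V$ therefore gives
$$T(r,\Psi)\le\int_1^r\mu(\Db(0,t))\,\frac{dt}t+O(\log r).$$
Let $R>r$, and apply Lemma \ref{cover} with $\sqrt{tR}$ in place of $R$. By Claims 4 and 5,
$$\mu(\Db(0,t))\le C_1\Big(n(\sqrt{tR})+\frac{2R}{R-t}\Big),\qquad C_1=C_1(M).$$
With $N_Z(R):=\int_1^Rn(t)\,dt/t$, integration yields
$$T(r,\Psi)\le2C_1N_Z(R)+2C_1\log\frac R{R-r}+O(\log r).$$
Take $R=r+1/N_Z(r)$. By Borel's lemma \cite[Lemma 2.4]{H64}, $N_Z(R)\le2N_Z(r)$ for $r$ outside a set of finite length. For large $r$ outside this set it follows that
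$$T(r,\Psi)\le6C_1N_Z(r)+O(\log r)=6C_1\,\Nb\Big(r,\frac1{M[f]-1}\Big)+O(\log r).$$
Together with \eqref{red}, this proves Theorem \ref{T1}.

\head{Proof of Corollary \ref{C2}.} Let $j$ and $l$ be the least and the greatest of $j_1,\dots,j_d$. Then $g=f^{(j)}$ is transcendental, and the given product $F$ is a monomial in $g$. It suffices to consider the value $1$. If $l-j\ge2$, we apply Theorem \ref{T1} to $g$.

If $l-j=1$, then $F=g^p(g')^q$ with $p,q\ge1$. The case $q=1$ is Theorem \ref{A}, and the case $p=1$, $q\ge2$ is Theorem \ref{B}(c). If $p,q\ge2$, then $F$ is transcendental by the argument preceding \eqref{red}. Its zeros have multiplicity at least $2$ and its poles have multiplicity at least $6$. By the second fundamental theorem it has infinitely many $1$-points.

If $l=j$, then $F=g^d$. For $d\ge3$ we use Picard's theorem. For $d=2$ we have $j\ge1$, so all poles of $g$ are multiple. By the second fundamental theorem, $g$ takes one of the values $\pm1$ infinitely often. \hfill$\blacksquare$

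\end{document}
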